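\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Monotonicity for continuous nonlinearities]{Monotonicity and symmetry for $-\Delta u=f(u)$ in half-planes and strips when $f$ is merely continuous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study possibly unbounded nonnegative solutions of $-\Delta u=f(u)$ that vanish on the boundary of a half-plane or of a strip. The function $f$ is continuous, and further conditions are imposed only at its zeros. Positive solutions are monotone as soon as, at each positive zero of $f$, an integral condition of V\'azquez type holds on at least one side. If it holds on both sides, the derivative in the normal direction is positive everywhere. No one-sided Lipschitz bound is needed, and nothing is required at the origin. We also extend to continuous nonlinearities the classification of nonnegative solutions known in the Lipschitz case, and we prove a local symmetry theorem valid for every continuous $f$. Examples show that our condition for monotonicity is sharp at isolated zeros.
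\end{abstract}

\maketitle

\section{Introduction and main results}

For $h\in(0,+\infty]$ let $\Sigma_h=\{(x,y)\in\R^2: 0<y<h\}$, so that $\Sigma_\infty=\R^2_+$. Given $b\in(0,+\infty]$, we study
\begin{equation}\label{P}
\begin{cases}
-\Delta u=f(u)&\text{in }\Sigma_{2b},\\
u\ge0&\text{in }\Sigma_{2b},\\
u=0&\text{on }\{y=0\}.
\end{cases}
\end{equation}
Throughout the paper $f:[0,+\infty)\to\R$ is continuous, and a solution is a function $u\in C^0(\R\times[0,2b))$ satisfying the equation in the sense of distributions. No bound on $u$ or $\nabla u$ is assumed. We write $u_\lambda(x,y)=u(x,2\lambda-y)$.

The monotonicity of unbounded solutions in the plane was first studied by Berestycki, Caffarelli and Nirenberg \cite{BCN}, and then in \cite{DS,FS0,FS}, by means of rotating and sliding lines. For non-Lipschitz nonlinearities, Farina and Sciunzi \cite{FS} use two hypotheses:
\begin{itemize}
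\item[$(h_2)$] on each bounded interval, $f(t)-f(s)\le C(t-s)$ for $s\le t$;
\item[$(h_3)$] near each $\bar t\ge0$, $f(s)-f(t)\le g(t-s)$ for $s\le t$, where $g$ is continuous and nondecreasing, $g(0)=0$, and $(\int_0^s g)^{-1/2}$ is not integrable at $s=0$.
\end{itemize}
Their monotonicity results, for solutions of class $C^2$ up to $\{y=0\}$, read as follows.

\begin{thm}[\cite{FS}, Theorems 1.1--1.3]\label{old}\leavevmode
\begin{itemize}
\item[i)] Assume $(h_2)$ and $(h_3)$, the latter only for $\bar t>0$ if $f(0)\neq0$. Then positive solutions of \eqref{P} satisfy $u_y>0$ in $\Sigma_b$.
\item[ii)] If $f$ is locally Lipschitz and $b=\infty$, a nontrivial solution is either positive with $u_y>0$, or one-dimensional and periodic. The second case requires $f(0)<0$.
\end{itemize}
\end{thm}

Hypotheses $(h_2)$ and $(h_3)$ supply the weak and the strong comparison principles needed to move the lines, and they restrict the modulus of continuity of $f$ at every point. We show that $(h_2)$ can be deleted, and that $(h_3)$ can be replaced by a weaker condition at the positive zeros of $f$ alone. With $f^\pm=\max\{\pm f,0\}$, set
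\[
G_m^-(s)=\int_{m-s}^m f^+(t)\,dt\quad(m>0),\qquad G_m^+(s)=\int_m^{m+s}f^-(t)\,dt\quad(m\ge0).
\]
We say that $(V_-)$, respectively $(V_+)$, holds at $m$ if
\begin{equation}\tag{$V_\pm$}
\int_0^\delta\frac{ds}{\sqrt{G^\pm_m(s)}}=+\infty\qquad\text{for all small }\delta>0,
\end{equation}
with the convention $1/0=+\infty$. Our main result is the following.

\begin{thm}\label{main}
Let $f$ be continuous, and assume that at each positive zero of $f$ at least one of $(V_-)$, $(V_+)$ holds. Let $b\in(0,+\infty]$ and let $u$ be a positive solution of \eqref{P}. Then:
\begin{itemize}
\item[i)] $u_y\ge0$ in $\Sigma_b$, and $u\le u_\lambda$ in $\Sigma_\lambda$ for $0<\lambda<b$. If $b<\infty$ and $u$ extends continuously by zero to $\{y=2b\}$, then $u$ is symmetric about $\{y=b\}$.
\item[ii)] If $(V_-)$ holds at each positive zero of $f$, then $u$ is strictly increasing in $y$ in $\Sigma_b$.
\item[iii)] $u_y(p)>0$ at every $p\in\Sigma_b$ such that either $f(u(p))\ne0$, or both $(V_-)$ and $(V_+)$ hold at $u(p)$.
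\end{itemize}
In particular, if both conditions hold at each positive zero of $f$, then $u_y>0$ in $\Sigma_b$.
\end{thm}

Thus $u_y>0$ for \emph{every} continuous $f$ without positive zeros, whatever its behaviour at the origin. The last assertion contains Theorem \ref{old} i), because $(h_3)$ at a zero of $f$ implies both $(V_-)$ and $(V_+)$.

For nonnegative solutions we can remove the Lipschitz assumption from Theorem \ref{old} ii).

\begin{thm}\label{nonneg}
Let $f$ be continuous. Assume that $(V_-)$ and $(V_+)$ hold at each positive zero of $f$ and, if $f(0)=0$, that $(V_+)$ holds at $0$. Let $u$ solve \eqref{P} in $\R^2_+$.
\begin{itemize}
\item[i)] If $f(0)\ge0$, then either $u\equiv0$, or $u>0$ and $u_y>0$ in $\R^2_+$.
\item[ii)] If $f(0)<0$, then either $u>0$ and $u_y>0$ in $\R^2_+$, or $u$ is a periodic function of $y$ alone, uniquely determined by $f$.
\end{itemize}
\end{thm}

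When the zeros of $f$ are isolated, the assumption of Theorem \ref{nonneg} says exactly that no nonconstant solution of $v''+f(v)=0$ reaches an equilibrium in finite time.

Behind both theorems is a fact that requires no condition on the zeros.

\begin{thm}\label{structure}
Let $f$ be continuous, let $u$ solve \eqref{P} in $\R^2_+$, and let $\Omega$ be a connected component of $\{z\in\R^2_+:\nabla u(z)\ne0\}$. Then either $u_y>0$ in $\Omega$, or there is $\lambda>0$ such that
\[
\Omega\subset\Sigma_{2\lambda},\qquad u=u_\lambda\ \text{ in }\Omega,\qquad \nabla u=0\ \text{ on }\partial\Omega .
\]
\end{thm}

\begin{rem}
At an isolated zero of $f$, the conditions in Theorem \ref{main} i) and ii) cannot be weakened; see Section \ref{examples}. The same examples show that $(V_-)$ is needed in iii). We do not know whether $(V_+)$ is needed in iii).
\end{rem}

The proofs do not move a line up from the boundary. For each fixed line, the stress tensor of the equation yields a nonnegative measure that detects the failure of local symmetry. Tilting the line in the two opposite directions shows that this measure vanishes. The use of tilted lines to gain compactness comes from \cite{BCN,DS,FS0}. The local symmetry we obtain is of the kind discovered by Brock \cite{Br}, through continuous Steiner symmetrization, for solutions of finite energy. Local inversion and unique continuation were used for non-Lipschitz equations by Dolbeault and Felmer \cite{DF}. Conditions $(V_\pm)$ are modelled on the strong maximum principle of V\'azquez \cite{V}. To exclude critical points we adapt Rad\'o's classical nodal line argument from the theory of minimal surfaces.

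We deal only with dimension two. In higher dimensions, recent monotonicity theorems are due to Sciunzi and Vuono \cite{SV}, Qian, Wang and Wei \cite{QWW}, and Huang, Zhou and Zou \cite{HZZ}; all of them require $f$ to be at least locally Lipschitz. For continuous $f$, \cite[Theorem 1.2]{HZZ} states that bounded classical solutions are one-dimensional \emph{provided} that $u_y\ge0$. In the half-plane, Theorem \ref{main} i) gives a criterion for this hypothesis.

\section{Assumptions and preliminary results}

Condition $(V_-)$ holds trivially at $m$ if $f(m)<0$, and $(V_+)$ does if $f(m)>0$. Hence the assumption of Theorem \ref{main} is equivalent to
\begin{equation}\label{V}
\text{at every $m>0$, at least one of $(V_-)$, $(V_+)$ holds.}
\end{equation}
If $f(m)=0$ and $(h_3)$ holds at $m$, then $f(m-s)\le g(s)$ and $-f(m+s)\le g(s)$, which gives both conditions. We put $F(t)=\int_0^tf$.

From now on $u$ solves \eqref{P}. The odd extension of $u$ has locally bounded Laplacian. So $u$ is locally $W^{2,r}$ for all $r<\infty$, and $C^1$, up to $\{y=0\}$. Let
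\[
\cR=\{z\in\Sigma_{2b}:\nabla u(z)\neq0\}.
\]
Since $u\ge0$, we have $u>0$ in $\cR$. The critical values of a $W^{2,r}_{\rm loc}$ function of two variables, $r>2$, form a null set \cite{dP}. In particular $u$ is constant on each connected set of critical points.

We shall also use that, if $\Delta w$ is continuous, then locally uniformly in $z$
\begin{equation}\label{zyg}
\nabla w(z+h)+\nabla w(z-h)-2\nabla w(z)=o(|h|)\qquad\text{as }h\to0 .
\end{equation}
Indeed, the corresponding second difference of the kernel $z/|z|^2$ has norm $C|h|$ in $L^1(\R^2)$, and, after a cut-off, $\Delta w$ can be uniformly approximated by smooth functions.

Next we build a barrier. Let $g\ge0$ be continuous on $[0,\delta]$, let $G(s)=\int_0^sg$, and assume $\int_0^\delta G^{-1/2}=\infty$. Given $A,T>0$, for small $\varepsilon>0$ the solution of
\begin{equation}\label{zeta}
\zeta'(r)=e^{Ar}\sqrt{\varepsilon^2+2G(\zeta(r))},\qquad\zeta(0)=0,
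\end{equation}
exists and is smaller than $\delta$ on $[0,T]$. There it satisfies $\zeta'\ge\varepsilon$ and $\zeta''\ge A\zeta'+g(\zeta)$. We set $\zeta(r)=0$ for $r<0$.

\begin{lem}[Barrier and boundary point lemma]\label{hopf}
Let $g$ be as above. Let $\Delta w$ be continuous, with $\Delta w\le g(w)$ where $0<w<\delta$.
\begin{itemize}
\item[a)] If $\psi$ is smooth, $|\nabla\psi|\ge1$ and $\Delta\psi>-A$, then $w-\zeta(\psi)$ cannot have a local minimum equal to zero at a point where $0<\psi<T$.
\item[b)] If $w>0$ in an open disc $B$, $w\in C^1(\overline B)$, and $w(z_0)=0$ with $z_0\in\partial B$, then $\nabla w(z_0)\ne0$.
\end{itemize}
\end{lem}

\begin{proof}
a) At such a point $\Delta\zeta(\psi)>g(\zeta(\psi))=g(w)\ge\Delta w$. So $w-\zeta(\psi)$ is strictly superharmonic nearby, which is impossible.

b) Let $B=B_R(0)$. Decrease $\delta$ so that $w>\delta$ on $\{|z|=R/2\}$, and take $A>2/R$, $T=R$. Let $s$ be the largest number in $[R/2,R]$ such that $\zeta(s-|z|)\le w$ for $R/2\le|z|\le R$. If $s<R$, equality holds at a point with $|z|\le s$. Necessarily $R/2<|z|<s$, against a). Thus $w\ge\varepsilon(R-|z|)$ in the annulus.
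\end{proof}

The lemma applies to $w=m-u$, with $g(s)=f^+(m-s)$, if $(V_-)$ holds at $m$. It applies to $w=u-m$, with $g(s)=f^-(m+s)$, if $(V_+)$ holds at $m$.

Away from critical points, the regularity of $f$ plays no role.

\begin{lem}[Regular points]\label{ucp}\leavevmode
\begin{itemize}
\item[a)] Let $v_1,v_2$ solve $-\Delta v=f(v)$ in a connected open set where $\nabla v_1\ne0$. If they agree near one point, they agree everywhere.
\item[b)] If $z\in\cR$ and $u_y(z)=0$, then $u_y$ takes negative values in every neighbourhood of $z$.
\end{itemize}
\end{lem}

\begin{proof}
Near a point where a solution $v$ has nonzero gradient, choose orthonormal coordinates $(\xi_1,\xi_2)$ with $\partial_2v>0$, and define $h$ by $v(\xi_1,h(\xi_1,t))=t$. Then $h\in C^1\cap W^{2,r}$, and the equation becomes
\[
\partial_1\Big(\frac{\partial_1h}{\partial_th}\Big)-\partial_t\Big(\frac{1+(\partial_1h)^2}{2(\partial_th)^2}\Big)=f(t).
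\]
The left-hand side is $\dv(\nabla\mathcal L(\nabla h))$, where $\mathcal L(p,q)=(1+p^2)/(2q)$ has positive definite Hessian for $q>0$. The right-hand side depends neither on $h$ nor on $\xi_1$. So $\partial_1h$, and the difference of two such functions $h$, solve linear equations $\dv(M\nabla\phi)=0$ with $M$ symmetric, bounded and uniformly elliptic. Such equations obey the strong maximum principle \cite[Theorem 8.19]{GT}. In the plane, a solution that vanishes on an open subset of a domain vanishes identically; see \cite{A}.

It follows that the set of points near which $v_1=v_2$ is open and closed, and a) is proved.

For b), take $\xi_1=y$, so that $\partial_1h=\mp u_y/u_x$. If $u_y\ge0$ near $z$, the strong maximum principle gives $u_y\equiv0$ near $z$. By unique continuation $u_y\equiv0$ in the component of $\cR$ containing $z$. Then $u$ and $\nabla u$ stay constant as we move vertically down from $z$, so we remain in this component until we reach $\{y=0\}$. Hence $u(z)=0$, a contradiction.
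\end{proof}

The next lemma is needed only for Theorem \ref{nonneg}.

\begin{lem}[Uniqueness across a critical segment]\label{cauchy}
Let $B^+=B_R(0)\cap\{y>0\}$, and let $v\in C^1(\overline{B^+})$ solve $-\Delta v=f(v)$ in $B^+$, with $v=m$ and $\nabla v=0$ on $\{y=0\}$. If $f(m)\ne0$, then near the origin $f(m)(v-m)<0$ in $B^+$, and $v$ is the function of $y$ determined by
\[
\Big|\int_m^v\frac{dt}{\sqrt{2(F(m)-F(t))}}\Big|=y .
\]
\end{lem}

\begin{proof}
Replacing $v$ by $\pm(v-m)$ and changing $f$ accordingly, we may assume $m=0$ and $\gamma:=-f(0)>0$. The function $v-\gamma y^2/2$, extended by zero for $y<0$, has continuous Laplacian. By \eqref{zyg}, $\nabla v=(0,\gamma y)+o(y)$ as $y\to0^+$, uniformly for $x$ near $0$. Hence $\beta:=\sqrt{-2F(v)}=\gamma y(1+o(1))$. Put
\[
\xi=\int_0^v\frac{dt}{\sqrt{-2F(t)}}-y,\qquad\phi=y\,\xi .
\]
Then $\nabla\xi=o(1)$, $\xi=o(y)$, and
\[
\Delta\xi=\frac{f(v)}{\beta}\big(2\xi_y+|\nabla\xi|^2\big)=-\frac{1+o(1)}y\big(2\xi_y+|\nabla\xi|^2\big).
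\]
Therefore $\Delta\phi=y\Delta\xi+2\xi_y=o(1)|\nabla\xi|$. For some $r<1/4$ we get
\begin{equation}\label{small}
|\Delta\phi|\le\frac1{12}\Big(\frac{|\nabla\phi|}y+\frac{|\phi|}{y^2}\Big)\qquad\text{in }B^+_{2r}.
\end{equation}
Extended by zero, $\phi$ is $C^1$ with bounded Laplacian, so it is locally $W^{2,2}$.

We conclude with a Carleman estimate. Let $\omega=x+iy$ and $E=\exp(k(i\omega-\omega^2))$, $k>0$. Then $|E|=e^{-k(y+x^2-y^2)}$ decreases in $y$ for $y<1/2$. Let $\chi=\eta\phi$, where $\eta\in C_c^\infty(B_{2r})$ equals $1$ in $B_r$. Hardy's inequality for $U=E\,\partial_\omega\chi\in H^1_0(\R^2_+)$ gives, in $L^2$ norms,
\[
\|U/y\|\le2\|\nabla U\|=4\|\partial_{\bar\omega}U\|=\|E\Delta\chi\|.
\]
Moreover $|E\chi|(x,y)\le y\int_0^y|E\chi_y|(x,t)\,t^{-1}dt$, so Hardy's inequality also gives $\|E\chi/y^2\|\le2\|E\chi_y/y\|$. Since $|U|=|E||\nabla\chi|/2$, we obtain
\[
\|E\nabla\chi/y\|+\|E\chi/y^2\|\le6\|E\Delta\chi\|.
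\]
By \eqref{small}, the contribution of $B_r^+$ to the right-hand side is absorbed by the left. In $B_{2r}^+\setminus B_r$ we have $y+x^2-y^2\ge c>0$. Hence $\|E\chi/y^2\|\le Ce^{-kc}$, with $C$ independent of $k$. Letting $k\to\infty$, we find $\chi=0$ where $y+x^2-y^2<c$. So $\xi=0$ near the origin.
\end{proof}

\section{Further preliminary results}

In this section $f$ is an arbitrary continuous function. Fix a unit vector $\nu=(\nu_1,\nu_2)$ with $\nu_2>0$, a unit vector $\tau\perp\nu$, and a line $L=\{z\cdot\nu=c\}$. Let $\sigma$ be the reflection in $L$, let $d(z)=c-z\cdot\nu$, and consider the cap
\[
D=\{z=(x,y):\ y>0,\ d(z)>0,\ \sigma z\in\Sigma_{2b}\}.
\]
For $z\in D$, let $\rho(z)$ be the minimum of $u$ on the segment $[z,\sigma z]$:
\[
\rho(z)=\min_{0\le s\le2}u\big(z+s\,d(z)\nu\big).
\]
This function is locally Lipschitz. Suppose that it is differentiable at $z$, and let $z'=z+s\,d(z)\nu$ be any minimum point. Then $\nabla\rho(z)=\nabla u(z')-s\,u_\nu(z')\nu$. Moreover $u_\nu(z')$ is nonnegative if $s=0$, zero if $0<s<2$, and nonpositive if $s=2$. In all cases
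\begin{equation}\label{grad}
\rho(z)=u(z'),\qquad\rho_\tau(z)=u_\tau(z'),\qquad\rho_\nu(z)=|u_\nu(z')| .
\end{equation}
Limits of minimum points are minimum points, so \eqref{grad} yields a stability property:
\begin{equation}\label{stab}
\begin{gathered}
\text{if $u_k\to u$ in $C^1_{\rm loc}$ and $(\nu_k,c_k)\to(\nu,c)$, then $\rho_k\to\rho$ locally uniformly,}\\
\text{and $\nabla\rho_k\to\nabla\rho$ a.e., with locally uniform bounds.}
\end{gathered}
\end{equation}

The component along $\nu$ of the stress tensor is the vector field
\[
X[w]=w_\nu\nabla w+\Big(F(w)-\frac12|\nabla w|^2\Big)\nu .
\]
For $w\in C^1\cap W^{2,2}_{\rm loc}$ one has $\dv X[w]=w_\nu(\Delta w+f(w))$. A direct computation also gives
\begin{equation}\label{alg}
\big(X[v]-X[w]\big)\cdot\nabla(v-w)=\frac{v_\nu+w_\nu}2\,|\nabla(v-w)|^2+\big(F(v)-F(w)\big)(v-w)_\nu .
\end{equation}
We set $Y=X[u]-X[\rho]$ in $D$. Note that $Y=0$ a.e.\ on $\{\rho=u\}$. We call a smooth function $\eta\ge0$ on $\R^2$ \emph{admissible} if the closure of $\supp\eta\cap\{y>0,\ d>0\}$ is compact and is mapped by $\sigma$ into $\{y<2b\}$. It need not vanish on $L$ or on $\{y=0\}$.

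\begin{prop}[Flux inequality]\label{flux}
The distribution $\mu=\dv Y$ is a nonnegative measure in $D$, and for every admissible $\eta$
\begin{equation}\label{fluxineq}
0\le\int_D\eta\,d\mu\le-\int_DY\cdot\nabla\eta .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: $\mu\ge0$.} Since $\dv X[u]=0$, we must show that $\dv X[\rho]\le0$. We work in a disc compactly contained in $D$, so that all the segments $[z,\sigma z]$ lie in a compact subset of $\Sigma_{2b}$. Let $u_k$ be mollifications of $u$. As $f$ is continuous, $|\Delta u_k+f(u_k)|\le\delta_k\to0$ on that compact set.

The corresponding function $\rho_k$ is the minimum of a family bounded in $C^2$, hence it is semiconcave. Thus $\Delta\rho_k$ is a measure with nonpositive singular part, and the density $g_k\in L^1_{\rm loc}$ of its absolutely continuous part is the trace of the a.e.\ defined pointwise Hessian. Almost everywhere on $\{\rho_k=u_k\}$ we have $g_k=\Delta u_k$, and almost everywhere on $\{\rho_k=u_k\circ\sigma\}$ we have $g_k=(\Delta u_k)\circ\sigma$. At the other points the minimum is attained inside the segment, so $\partial_\nu\rho_k=0$ a.e.\ there. Consequently
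\[
\partial_\nu\rho_k\,\big(g_k+f(\rho_k)\big)\le C\delta_k\qquad\text{a.e.},
\]
with $C$ independent of $k$. Denote a further mollification by a superscript $\varepsilon$. Since $\partial_\nu\rho_k^\varepsilon\ge0$ by \eqref{grad}, and $\Delta\rho_k^\varepsilon\le g_k^\varepsilon$,
\[
\dv X[\rho_k^\varepsilon]\le\partial_\nu\rho_k^\varepsilon\,\big(g_k^\varepsilon+f(\rho_k^\varepsilon)\big).
\]
As $\varepsilon\to0$, $\nabla\rho_k^\varepsilon\to\nabla\rho_k$ boundedly a.e., and $g_k^\varepsilon\to g_k$ in $L^1_{\rm loc}$. Hence $\dv X[\rho_k]\le C\delta_k$. We let $k\to\infty$ and use \eqref{stab}.

\emph{Step 2: behaviour at the boundary.} We consider points $z\in D\cap\supp\eta$ where $\rho$ is differentiable. Since $X[w]\cdot\nu=\frac12(w_\nu^2-w_\tau^2)+F(w)$, \eqref{grad} gives $X[\rho](z)\cdot\nu=X[u](z')\cdot\nu$. As $|z-z'|\le2d(z)$,
\begin{equation}\label{top}
Y\cdot\nu\to0\qquad\text{uniformly as }d(z)\to0 .
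\end{equation}
We claim that also
\begin{equation}\label{bottom}
(Y\cdot e_2)^-\to0\qquad\text{uniformly as }y\to0 .
\end{equation}
It suffices to consider sequences $z_j\to z_0\in\{y=0\}$ with $\rho(z_j)<u(z_j)$ and $z_j'\to z_0'$. Then $u(z_0')=0$. If $z_0'\ne z_0$, then $z_0'$ is an interior zero of $u$, so $\nabla u(z_0')=0$. If $z_0'=z_0$, the inequality $u(z_j')<u(z_j)$ gives $u_\nu(z_0)\le0$. Since $\nabla u(z_0)$ is a nonnegative multiple of $e_2$, again $\nabla u(z_0')=0$. In both cases $X[\rho](z_j)\to0$ by \eqref{grad}, while $X[u](z_j)\cdot e_2\to\frac12\nu_2u_y(z_0)^2\ge0$. This proves \eqref{bottom}.

\emph{Step 3.} Let $\chi$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Test $\mu=\dv Y$ with $\eta\,\chi(d/\varepsilon)\chi(y/\varepsilon)$. The terms in which the last two factors are differentiated are
\[
\frac1\varepsilon\int_D\eta\,\chi'(d/\varepsilon)\chi(y/\varepsilon)\,Y\cdot\nu-\frac1\varepsilon\int_D\eta\,\chi(d/\varepsilon)\chi'(y/\varepsilon)\,Y\cdot e_2 .
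\]
The integrands are supported in sets of area $O(\varepsilon)$. By \eqref{top} and \eqref{bottom}, the upper limit of this expression is nonpositive, and \eqref{fluxineq} follows.
\end{proof}

The following lemma is the reason why no growth condition is needed.

\begin{lem}[Tilting in both directions]\label{tilt}
If $L=\{y=\lambda\}$ with $0<\lambda<b$, then $\mu=0$ in $D=\Sigma_\lambda$.
\end{lem}

\begin{proof}
Let $\eta=\eta(x)$ be smooth and nonincreasing, equal to $1$ near $-\infty$ and to $0$ near $+\infty$. Let $D_\theta$ and $Y_\theta$ correspond to $\nu=(-\sin\theta,\cos\theta)$ and $c=\lambda$. For small $\theta>0$ the line meets $\{y=0\}$ on the left, and $\eta$ is admissible. For small $\theta<0$ the function $1-\eta$ is admissible. By \eqref{fluxineq}, the integral $\int_{D_\theta}Y_\theta\cdot\nabla\eta$ is nonpositive in the first case and nonnegative in the second. Since $\eta'$ has compact support, \eqref{stab} lets us pass to the limit as $\theta\to0^\pm$, and we get
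\[
\int_{\Sigma_\lambda}Y\cdot\nabla\eta=0 .
\]
The same holds for the translates of $\eta$. Now apply \eqref{fluxineq}, for the horizontal line, to $\eta(x-n)-\eta(x+n)$. The right-hand side is zero, and letting $n\to\infty$ gives $\mu=0$.
\end{proof}

\begin{definition}
A \emph{$\nu$-chord} is a segment $[z_1,z_2]\subset\Sigma_{2b}$, with $z_2-z_1$ a positive multiple of $\nu$, such that
\[
u(z_1)=u(z_2)<u\ \text{ on }(z_1,z_2),\qquad u_\nu(z_1)>0>u_\nu(z_2).
\]
Its \emph{axis} is its perpendicular bisector. A \emph{vertical chord} is an $e_2$-chord whose axis is $\{y=\lambda\}$ with $\lambda<b$.
\end{definition}

By the implicit function theorem, each $z$ near $z_1$ is the lower end of a $\nu$-chord, with axis $L_z=\{z'\cdot\nu=c(z)\}$ for a $C^1$ function $c$.

\begin{lem}\label{jump}
Suppose that, for each $z$ near $z_1$, the measure $\mu$ associated with $L_z$ vanishes near $z$. Then $u=u\circ\sigma$ near $z_1$, where $\sigma$ is the reflection in $L_{z_1}$.
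\end{lem}

\begin{proof}
Fix $z$ near $z_1$, take $L=L_z$, and let $v$ be the reflection of $u$ in $L$. By the definition of a chord, near $z$ we have $\rho=\min\{u,v\}$, $u_\nu>0$ and $v_\nu>0$. Suppose that $\nabla u(z)\ne\nabla v(z)$. Then $\{u=v\}$ is a $C^1$ curve near $z$, and $X[\rho]$ equals $X[u]$ on one side and $X[v]$ on the other. Both fields are continuous and divergence free. By \eqref{alg}, their normal components differ by $\frac12(u_\nu+v_\nu)|\nabla(u-v)|>0$, which contradicts $\mu=0$. So $\nabla u(z)=\nabla v(z)$.

Differentiating the identity $u(z^*)=u(z)$, where $z^*=z+2(c(z)-z\cdot\nu)\nu$, we find $\nabla v(z)+2u_\nu(z^*)\nabla c(z)=\nabla u(z)$. Hence $\nabla c=0$ near $z_1$.
\end{proof}

\begin{prop}[Local symmetry]\label{sym}
Let $\Omega$ be a component of $\cR$ containing an end of a vertical chord with axis $\{y=\lambda\}$. Then $\Omega\subset\Sigma_{2\lambda}$, $u=u_\lambda$ in $\Omega$, and $\nabla u=0$ on $\partial\Omega$.
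\end{prop}

\begin{proof}
By Lemmas \ref{tilt} and \ref{jump}, $u=u_\lambda$ near both ends. By Lemma \ref{ucp} a), $u=u_\lambda$ in the component $\Omega'$ of $\Omega\cap\Sigma_{2\lambda}$ that contains the given end. A point of $\partial\Omega'\cap\{y=2\lambda\}$ is then an interior zero of $u$, so it is not in $\Omega$. Hence $\Omega'=\Omega$. At a point of $\partial\Omega\cap\{y=0\}$ we have $u_\lambda=0$, and so $\nabla u=\nabla u_\lambda=0$. The other points of $\partial\Omega$ are critical by definition.
\end{proof}

\begin{lem}\label{chords}
Let $z=(x,a)\in\Sigma_b$.
\begin{itemize}
\item[a)] If $u_y(z)<0$, then $z$ is a limit of upper ends of vertical chords.
\item[b)] If $u_y(z)>0$, and $u(x,\cdot)$ first returns to the value $u(z)$ at some $a'\in(a,2b-a)$, then $[z,(x,a')]$ is a vertical chord. In particular $u_y(x,a')<0$.
\item[c)] Let $z\in\cR$. If $u(x,\cdot)\ge u(z)$ in a right neighbourhood of $a$, and $u(x,a_j)<u(z)$ for a sequence $a_j\uparrow a$, then $u_y(z)>0$.
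\end{itemize}
\end{lem}

\begin{proof}
a) By Sard's theorem in one variable, after an arbitrarily small vertical displacement of $z$, the value $u(z)>0$ is regular for $u(x,\cdot)$. Moving down from $z$ we meet this value again, since $u(x,0)=0$. The first such point is the lower end of a vertical chord.

b) Let $t\downarrow u(z)$ through regular values of $u(x,\cdot)$. The component $(a_t,a_t')$ of $\{u(x,\cdot)>t\}$ containing $(a+a')/2$ satisfies $a_t\to a$ and $a_t'\to a'$. For $t$ close to $u(z)$ it defines a vertical chord, with axis $\{y=\lambda\}$ say, and $u_y(x,\cdot)>0$ on $[a,a_t]$. By Proposition \ref{sym}, $u=u_\lambda$ near $\{x\}\times[a,a_t]$. So on $[a_t',2\lambda-a]$ the function $u(x,\cdot)$ decreases from $t$ to $u(z)$ with negative derivative. Thus $a'=2\lambda-a$ and $u_y(x,a')<0$.

c) Otherwise $u_y(z)=0$. By Lemma \ref{ucp} b) and by a), there are vertical chords with upper ends $z_n=(x_n,y_n)\to z$ and axes $\{y=\lambda_n\}$. For fixed $j$ and large $n$ we have $u(x_n,a_j)<u(z_n)$, so the lower end lies above the height $a_j$. Hence $\lambda_n\to a$. For large $n$, Proposition \ref{sym} gives $u=u_{\lambda_n}$ in the component of $\cR$ containing $z$. In the limit, $u(x,\cdot)$ is even about $a$ near $a$. This contradicts the assumptions.
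\end{proof}

\section{Proof of Theorem \ref{structure} and of Theorem \ref{main} i)}

\begin{proof}[\underline{Proof of Theorem \ref{structure}}]
If $u_y<0$ somewhere in $\Omega$, apply Lemma \ref{chords} a) and Proposition \ref{sym}. Otherwise $u_y>0$ in $\Omega$ by Lemma \ref{ucp} b).
\end{proof}

We now use $(V_\pm)$ to carry local symmetry from one level of $u$ to all the lower ones.

\begin{lem}[Crossing a level]\label{cross}
Let $I$ be a nondegenerate compact interval, $0<\lambda<b$ and $m>0$. Assume that either
\begin{itemize}
\item[1)] $(V_+)$ holds at $m$ and $u>m$ on $I\times\{\lambda\}$, or
\item[2)] $(V_-)$ holds at $m$ and $u\ge m$ on $I\times\{\lambda\}$.
\end{itemize}
Then there is $z=(x,y)\in I\times(0,\lambda]$ with $u(z)=m$, $u_y(z)>0$, and $u(x,\cdot)\ge m$ on $[y,\lambda]$.
\end{lem}

\begin{proof}
We may take $I=[-\ell,\ell]$. Fix $K$ with $K\ell^2>\lambda$.

\emph{Case 1.} Let $Q_s=\{s+Kx^2\le y\le\lambda\}$. We have $u>m$ on $Q_\lambda$, while $Q_0$ contains the origin. Decrease $s$ from $\lambda$ until $Q_s$ first contains a point $z$ with $u(z)=m$. Then $z$ lies on the parabola, strictly below $\{y=\lambda\}$, and $u>m$ in the interior of $Q_s$. By Lemma \ref{hopf} b), $\nabla u(z)$ is a nonzero inner normal to $Q_s$. Hence $u_y(z)>0$.

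\emph{Case 2.} On $I\times[0,\lambda]$ consider the continuous function
\[
W(x,y)=\max_{y\le y'\le\lambda}\big(m-u(x,y')\big)^+ .
\]
It equals $m$ for $y=0$ and $0$ for $y=\lambda$. Take $\zeta$ as in \eqref{zeta}, with $g(s)=f^+(m-s)$, $\delta<m$, $A>2K$ and $T=\lambda+1$. Let $\psi_s=s-y-Kx^2$. The inequality $\zeta(\psi_s)\le W$ holds for $s=0$ and fails for $s>\lambda$. For the largest $s$ for which it holds, there is $z=(x,y)$ with $\psi_s(z)\ge0$ and $\zeta(\psi_s(z))=W(z)$. Necessarily $|x|<\ell$ and $y>0$.

For small $r>0$ we have $W(x,y-r)\ge W(z)+\varepsilon r$. The maximum defining $W(x,y-r)$ is therefore attained at some $y_r\in[y-r,y)$, and
\[
m-u(x,y_r)\ge W(z)+\varepsilon(y-y_r).
\]
Letting $r\to0$, we obtain $W(z)=m-u(z)$ and $u_y(z)\ge\varepsilon$. In particular $u(x,\cdot)\ge u(z)$ on $[y,\lambda]$. It remains to prove that $W(z)=0$.

If $W(z)>0$, then $\psi_s(z)>0$ and $u(x,\lambda)>u(z)$. A return of $u(x,\cdot)$ to the value $u(z)$ in $(y,\lambda)$ would be a local minimum, which Lemma \ref{chords} b) forbids. So $u(x,\cdot)>u(z)$ on $(y,\lambda]$. Together with $u_y(z)>0$, this shows that $W=m-u$ in a neighbourhood of $z$. We have reached a contradiction with Lemma \ref{hopf} a).
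\end{proof}

\begin{prop}\label{descent}
Assume \eqref{V}. If there is a vertical chord, then $u(x,\cdot)$ has a zero in $(0,2b)$ for all $x$ in a nondegenerate interval.
\end{prop}

\begin{proof}
Let the chord lie on $\{x=x_0\}$, with axis $\{y=\lambda\}$ and with $u=t_0$ at its ends. Let $\Omega$ be the component of $\cR$ containing its lower end. Choose $t_1>t_0$ and a compact interval $I$ centred at $x_0$ such that $u>t_1$ on $I\times\{\lambda\}$. For $(x,t)\in I\times(0,t_1)$ put
\[
a(x,t)=\sup\{y<\lambda:u(x,y)<t\},\qquad z(x,t)=(x,a(x,t)).
\]
Then $u(z(x,t))=t$, and $z(x_0,t_0)$ is the lower end of the chord.

Suppose that $z(x,t)\in\cR$. By Lemma \ref{chords} c), $u_y>0$ at this point, and by Lemma \ref{chords} b), $u(x,\cdot)>t$ on $(a(x,t),\lambda]$. Near $(x,t)$, the function $a$ is therefore the one given by the implicit function theorem. We have shown that
\begin{equation}\label{cont}
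\text{the map $z$ is continuous at every $(x,t)$ such that $z(x,t)\in\cR$.}
\end{equation}
In particular, if $t$ is a regular value of $u$, then $\Gamma_t=z(I\times\{t\})$ is a connected subset of $\cR$. Let $S$ be the set of regular values $t\in(0,t_1)$ with $\Gamma_t\subset\Omega$. By \eqref{cont}, $S$ contains all regular values close to $t_0$.

Suppose that $m=\inf S$ is positive. By \eqref{V} and Lemma \ref{cross}, $z(x,m)\in\cR$ for some $x\in I$. By \eqref{cont}, the curves $\Gamma_t$ with $t$ regular and close to $m$ all lie in the component of $\cR$ containing $z(x,m)$. Some of these values $t$ belong to $S$, hence all of them do. This includes values below $m$, a contradiction.

Thus $\inf S=0$. For $t\in S$ and $x\in I$, Proposition \ref{sym} gives $u(x,2\lambda-a(x,t))=t$. Letting $t\to0$, we find a zero of $u(x,\cdot)$ in $[\lambda,2\lambda]$.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{main} i)}]
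Since $u>0$, Proposition \ref{descent} shows that there are no vertical chords. By Lemma \ref{chords} a), $u_y\ge0$ in $\Sigma_b$. By Lemmas \ref{ucp} b) and \ref{chords} b), for every $z=(x,y)\in\cR\cap\Sigma_b$,
\begin{equation}\label{good}
u_y(z)>0\qquad\text{and}\qquad u(x,y')>u(z)\quad\text{for }y<y'<2b-y .
\end{equation}
Let $0<y<\lambda<b$, and let $t\in(0,u(x,y))$ be a regular value. Applying \eqref{good} at the point below $(x,y)$ where $u=t$, we get $u_\lambda(x,y)>t$. Hence $u\le u_\lambda$ in $\Sigma_\lambda$. If $u$ also vanishes on $\{y=2b\}$, we let $\lambda\uparrow b$, and obtain the opposite inequality by considering $u(x,2b-y)$.
\end{proof}

\section{Proof of Theorem \ref{main} ii) and iii)}

In this section $f$ and $u$ are as in Theorem \ref{main}. In view of \eqref{good}, we have to study the critical points of $u$ in $\Sigma_b$.

\begin{lem}\label{proj}
Let $m>0$, and assume that $f(m)>0$ or that $(V_-)$ holds at $m$. For $H<b$, the set of critical points in $\{u=m,\ y\le H\}$ projects onto a subset of the $x$-axis with empty interior.
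\end{lem}

\begin{proof}
Suppose that the projection contains an interval $I$, and fix $\lambda\in(H,b)$. Then $u\ge m$ on $I\times[H,\lambda]$. If $f(m)>0$, then $u$ is not identically $m$ there, so after shrinking $I$ we have $u>m$ on $I\times\{\lambda\}$. In either case Lemma \ref{cross} gives a point over $I$ where $u=m$ and $u_y>0$. By monotonicity, it is the only point of $\{u=m\}\cap\Sigma_b$ on its vertical line. This is a contradiction.
\end{proof}

\begin{lem}[A cone of monotonicity]\label{cone}
Let $p\in\Sigma_b$ be a critical point, and let $m=u(p)$ be as in Lemma \ref{proj}. There is a disc centred at $p$ in which $u_\nu\ge0$ for all unit vectors $\nu$ close to $e_2$.
\end{lem}

\begin{proof}
Let $p=(x_0,y_0)$ and $J=[x_0-1,x_0+1]$. Let $B=J\times[\delta,H]$, where $0<\delta<y_0<H<b$ and $u<m$ on $J\times\{\delta\}$. Let $C$ be the compact set of critical points in $B$. On the component of $C$ containing $p$ we have $u=m$. This component misses the bottom of $B$ and, by Lemma \ref{proj}, lies on $\{x=x_0\}$. In a compact space, a component is the intersection of the open and closed sets containing it. So $p$ belongs to a relatively open and closed subset $C_0$ of $C$ that misses the bottom and the lateral sides of $B$.

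Choose $0\le\eta\in C_c^\infty\big((x_0-1,x_0+1)\times(\delta,\infty)\big)$ equal to $1$ near $C_0$ and to $0$ near $C\setminus C_0$. Then $Z=B\cap\supp\nabla\eta$ is a compact subset of $\cR\cap\Sigma_b$. By \eqref{good} and compactness, applied to the difference quotients, for all $\nu$ close to $e_2$
\begin{equation}\label{Z}
u(z+s\nu)>u(z)\qquad\text{for }z=(x,y)\in Z,\quad0<s\le2(H-y).
\end{equation}
Fix a closed disc $N$ centred at $p$, interior to $B$, on which $\eta=1$. We take $\nu$ so close to $e_2$ that $\nu_2\ge1/2$, and that the lines orthogonal to $\nu$ that meet $N$ lie strictly below $\{y=H\}$ over $J$.

Suppose that $u_\nu(q)<0$ at an interior point $q$ of $N$; then $\nu_1\ne0$. Moving $q$ slightly along $\nu$, we may assume that $t=u(q)$ is a regular value both of $u$ and of its restriction to the line $q+\R\nu$. Move from $q$ in the direction $-\nu$. As long as $u\ge t$ we cannot meet $Z$, by \eqref{Z}. So $\eta$ remains equal to $1$, and we cannot leave $B$. We thus reach the lower end $q'$ of a $\nu$-chord $[q',q]$, and $\eta=1$ near $q'$.

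Let $L=\{z\cdot\nu=c\}$ be the axis of this chord. The function $\eta$ is admissible for $L$, and \eqref{Z} gives $\rho=u$ on $Z\cap D$. The right-hand side of \eqref{fluxineq} is therefore zero, and $\mu=0$ near $q'$. The same applies to the axes of the neighbouring chords. By Lemma \ref{jump}, $u=u\circ\sigma$ near $q'$.

Let $\gamma$ be the component of $\{u=t\}\cap D\cap\operatorname{int}B$ through $q'$. By Lemma \ref{ucp} a), $u=u\circ\sigma$ near $\gamma$. By \eqref{Z}, $\gamma$ misses $Z$, so $\eta=1$ on $\gamma$, and $\overline\gamma$ does not meet $\partial B$. By \eqref{good}, $\overline\gamma$ is then a $C^1$ graph $y=h(x)$, $x_1\le x\le x_2$, with both ends on $L$. At these ends the symmetry gives $u_\nu=0$, that is, $h'=\nu_2/\nu_1$. So the function $\nu_1x+\nu_2h(x)-c$ is negative in $(x_1,x_2)$, vanishes at $x_1$ and $x_2$, and has the same nonzero derivative $1/\nu_1$ at both points. This is impossible.
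\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{main} ii)}]
Let $p$ and $m$ be as in Lemma \ref{cone}. If $u(p+se_2)=m$ for some small $s\ne0$, that lemma forces $u\equiv m$ in an open parallelogram with opposite vertices $p$ and $p+se_2$. This contradicts Lemma \ref{proj}. Hence
\begin{equation}\label{strict}
u(p-se_2)<u(p)<u(p+se_2)\qquad\text{for small }s>0 .
\end{equation}
Under the assumption of ii), this applies to every critical point in $\Sigma_b$. At the other points we have \eqref{good}.
\end{proof}

For iii) we need a comparison principle between monotone functions.

\begin{lem}\label{nodal}
Let $O$ be a nonempty connected open set with compact closure in $\Sigma_b$. Let $v\ge0$ be of class $C^{1,1}$ near $\overline O$, with $v_y\ge0$ and $v_y(\Delta v+f(v))=0$ a.e. If $u=v$ on $\partial O$, then $u-v$ vanishes somewhere in $O$.
\end{lem}

\begin{proof}
Suppose that $u>v$ in $O$. The function $u$ is not constant in $O$: otherwise $v$, being monotone in $y$ and constant on $\partial O$, would coincide with it. So $u$ takes a regular value $t$ in $O$. By \eqref{good}, $\{u=t\}$ is locally a graph over the $x$-axis. Hence a rightmost point $q_0$ of $\{u=t\}\cap\overline O$ lies on $\partial O$, and $u_y(q_0)>0$.

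Near $q_0$ the equation $u(z-s(z)e_2)=v(z)$ defines a $C^1$ function $s$, positive in $O$ and zero on $\partial O$. There is therefore $q_1\in O$, as close to $q_0$ as we wish, with $\nabla s(q_1)\ne0$. Put $\tilde u(z)=u(z-s(q_1)e_2)$ and $w=\tilde u-v$. Then $w\le0$ on $\partial O$ and $\tilde u_y\ge0$ in $O$. At $q_1$ we have $w=0$, $\tilde u_y>0$ and $\nabla w=\tilde u_y\nabla s\ne0$.

With $\nu=e_2$, the field $X[\tilde u]-X[v]$ is divergence free. Test it with $\min\{w^+/\varepsilon,1\}$, extended by zero outside $O$. By \eqref{alg}, setting $O_\varepsilon=O\cap\{0<w<\varepsilon\}$,
\[
\frac1{2\varepsilon}\int_{O_\varepsilon}(\tilde u_y+v_y)|\nabla w|^2=-\frac1\varepsilon\int_{O_\varepsilon}\big(F(\tilde u)-F(v)\big)w_y\le C|O_\varepsilon|\to0 .
\]
But the integrand on the left is nonnegative, and a neighbourhood of $q_1$ contributes an amount bounded away from zero. This is a contradiction. If $u<v$ in $O$, then $s(q_1)<0$, and we argue in the same way with $w=v-\tilde u$.
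\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{main} iii)}]
Let $m=u(p)$. By \eqref{good}, it suffices to show that $\nabla u(p)=0$ is impossible. Assume that $\nabla u(p)=0$, and note that Lemmas \ref{proj} and \ref{cone} apply.

\emph{Case 1: $f(m)\ne0$.} For $\nu$ close to $e_2$, the function $u_\nu$ is nonnegative near $p$ and vanishes at $p$. By \eqref{zyg}, $u_\nu(p+h)=o(|h|)$. Using two independent directions, we get $\nabla u(p+h)=o(|h|)$. The divergence theorem on small discs gives $\Delta u(p)=0$, a contradiction.

\emph{Case 2: $(V_-)$ and $(V_+)$ hold at $m$.} By \eqref{strict} and Lemma \ref{proj}, there is a closed rectangle $Q\subset\Sigma_b$ containing $p$ in its interior, such that $u<m$ on its bottom, $u>m$ on its top, and each lateral side meets $\{u=m\}$ at a single point, where $u_y>0$. Hence, if $\|v-m\|_{C^1(Q)}$ is small enough,
\begin{equation}\label{arcs}
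\partial Q\cap\{u>v\}\quad\text{is a connected arc.}
\end{equation}

Let $P=\frac12|\nabla u|^2+F(u)$. Then $P\in W^{1,r}_{\rm loc}$, and $\nabla P=(D^2u+f(u)\,{\rm Id})\nabla u$ a.e. Note that
\begin{equation}\label{FG}
F(m)-F(m\pm s)\le G_m^\pm(s)\qquad\text{for small }s\ge0 .
\end{equation}
If $P$ were constant near $p$, we would have $|\nabla u|^2\le2G_m^\pm(|u-m|)$ there, the sign being that of $u-m$. Integration along segments and $(V_\pm)$ would give $u\equiv m$ near $p$, against \eqref{strict}. Since $\nabla u$ is differentiable a.e., we can thus find points $q$ arbitrarily close to $p$ at which $\nabla u$ is differentiable, $D^2u$ is symmetric with trace $-f(u)$, and
\begin{equation}\label{nondeg}
\big(D^2u(q)+f(u(q))\,{\rm Id}\big)\nabla u(q)\ne0 .
\end{equation}
In particular $q\in\cR$, and $e=\nabla u(q)/|\nabla u(q)|$ satisfies $e\cdot e_2>0$.

Let $\varphi$ solve
\[
\varphi'=\sqrt{2(P(q)-F(\varphi))},\qquad\varphi(0)=u(q),
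\]
and continue it as a constant beyond the first zero of $\varphi'$ on either side, if there is one. Then $\varphi$ is $C^{1,1}$ and nondecreasing, and $\varphi''+f(\varphi)=0$ where $\varphi'>0$. By \eqref{FG}, the time it needs to reach $m\pm\delta$ is at least
\[
\int_{|u(q)-m|}^\delta\frac{ds}{\sqrt{2|P(q)-F(m)|+2G_m^\pm(s)}}\,.
\]
For each small $\delta>0$ this tends to $+\infty$ as $q\to p$. Hence, for $q$ close to $p$, the function $v(z)=\varphi((z-q)\cdot e)$ is defined near $Q$, and $v\to m$ in $C^1(Q)$ as $q\to p$. We fix $q$ in the interior of $Q$ such that \eqref{arcs} holds, and set $w=u-v$.

By Lemma \ref{nodal}, each component of $Q\cap\{w\ne0\}$ meets $\partial Q$. By \eqref{arcs}, $Q\cap\{w>0\}$ is then connected. On the other hand, $w(q)=0$ and $\nabla w(q)=0$. The matrix $D^2w(q)=D^2u(q)+f(u(q))\,e\otimes e$ has zero trace, and it is nonzero by \eqref{nondeg}. So there are two short orthogonal segments centred at $q$ such that, away from $q$, $w>0$ on the first and $w<0$ on the second.

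Joining the two halves of the first segment within $Q\cap\{w>0\}$, we obtain a Jordan curve in $Q$ on which $w\ge0$ and which coincides with that segment near $q$. The second segment crosses this curve at $q$. The curve therefore encloses a component of $Q\cap\{w<0\}$, which cannot meet $\partial Q$. This contradiction ends the proof.
\end{proof}

\section{Proof of Theorem \ref{nonneg}}

\begin{proof}[\underline{Proof of Theorem \ref{nonneg}}]
i) Here $(V_+)$ holds at $0$. If $u\not\equiv0$ had an interior zero, some disc contained in $\{u>0\}$ would have an interior zero of $u$ on its boundary, against Lemma \ref{hopf} b). So $u>0$, and Theorem \ref{main} applies.

ii) \emph{Case 1: $u_y(\cdot,0)$ vanishes on an interval.} Let $v$ be the solution of $v''+f(v)=0$, $v(0)=v'(0)=0$, on the maximal interval $(0,\ell)$ where it exists and $v'>0$. By Lemma \ref{cauchy} and Lemma \ref{ucp} a), $u=v(y)$ in $\Sigma_\ell$. If $\ell=\infty$, the first alternative holds.

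If $\ell<\infty$, then $v$ is bounded, and $v'(\ell)=0$ by maximality. By Lemma \ref{hopf} b), $(V_-)$ fails at $M=v(\ell)$, so $f(M)>0$. Lemma \ref{cauchy}, applied above the line $\{y=\ell\}$, and Lemma \ref{ucp} a) give $u=v(2\ell-y)$ for $\ell\le y\le2\ell$. In particular $u=|\nabla u|=0$ on $\{y=2\ell\}$, and the argument can be repeated. Thus $u$ is the even $2\ell$-periodic extension of $v$, which depends only on $f$.

\emph{Case 2: $u_y(x,0)>0$ for a dense set of $x$.} For such $x$ we claim that $u(x,\cdot)>0$ on $(0,\infty)$. Otherwise, by Lemma \ref{chords} b), $(x,a)$ is the lower end of a vertical chord for small $a>0$. The component of $\cR$ containing it has $(x,0)$ on its boundary, and Proposition \ref{sym} gives $\nabla u(x,0)=0$, a contradiction.

By the claim and Proposition \ref{descent} there are no vertical chords, so $u_y\ge0$ by Lemma \ref{chords} a). If $u$ had an interior zero, then $u$ and $\nabla u$ would vanish on the vertical segment below it. By Lemma \ref{cauchy}, after a rotation, $u_y$ would vanish on a nonempty open subset of $\cR$, against Lemma \ref{ucp} b). Hence $u>0$, and Theorem \ref{main} gives $u_y>0$.
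\end{proof}

\section{Counterexamples}\label{examples}

Non-monotone positive solutions for particular H\"older continuous nonlinearities are given in \cite{FS} and in \cite[Remark 1.5]{HZZ}. The nonlinearity in \cite{FS} violates $(h_3)$ both at the origin and at positive zeros. By Theorem \ref{main}, it is a positive zero that causes the loss of monotonicity. The following elementary construction shows that every behaviour at an isolated zero that we have excluded in Theorem \ref{main} i) and ii) does produce a counterexample.

\begin{prop}
Let $m>0$ be an isolated zero of a continuous function $f_0$, at which $(V_-)$ fails. There is a continuous $f$, equal to $f_0$ near $m$ and affine near each of its other zeros, such that:
\begin{itemize}
\item[i)] problem \eqref{P} in $\R^2_+$ has a positive $C^2$ solution that is constant for large $y$;
\item[ii)] if $(V_+)$ also fails at $m$, it has a positive $C^2$ solution for which $u_y$ changes sign.
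\end{itemize}
\end{prop}

\begin{proof}
Take $\delta\in(0,m)$ such that $m$ is the only zero of $f_0$ in $[m-\delta,m+\delta]$. Let $f=f_0$ on this interval, and extend $f$ continuously, as a constant to the left and as an affine function of slope $1$ to the right. Since $(V_-)$ fails, $f>0$ on $[0,m)$ and
\[
\ell=\int_0^m\frac{dt}{\sqrt{2(F(m)-F(t))}}<\infty .
\]
The solution of $v'=\sqrt{2(F(m)-F(v))}$, $v(0)=0$, reaches $m$ at $y=\ell$, with $v'(\ell)=v''(\ell)=0$. Continuing it by the constant $m$ proves i).

If $(V_+)$ fails too, then $f<0$ on $(m,m+\delta]$. There is a first $M>m$ with $F(M)=F(m)$, and $f(M)>0$. The function $(F(m)-F)^{-1/2}$ is integrable on $(m,M)$. So $v$ can also be continued beyond $\ell$ by a solution that rises from $m$ to $M$ in finite time, returns symmetrically to $m$, and then stays constant. This proves ii).
\end{proof}

Finally, the condition at the origin cannot be dropped from Theorem \ref{nonneg}. For $f(t)=-\sqrt t$, the function $u=\big((y-1)^+\big)^4/144$ is a nontrivial solution that is not positive. For the same $f$, Theorem \ref{main} shows that every positive solution satisfies $u_y>0$.

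\end{document}
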